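\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Growth of sets of real numbers without incidence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jones used cross ratios to define functions of three, four and five variables which, on any set of $n$ reals, take at least a constant times $n^2/\log n$, $n^2$ and $n^4/\log n$ values respectively. We give a short, self-contained proof of all three bounds.

They follow from a single weighted double count that uses only the order of the real line and H\"older's inequality. No incidence theorem, partition of the plane or dyadic decomposition is needed.
\end{abstract}

\section{Introduction}

The notations $Y\ll Z$ and $Z\gg Y$ stand for $Y\leq CZ$ with $C$ an absolute constant. For a function $F$ and a finite set $A\subseteq\mathbb{R}$, we write $F(A)$ for the set of values of $F$ on those tuples from $A$ at which it is defined.

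\subsection{Expanders and incidences}

A function $F$ is an expander if $|F(A)|\gg|A|^{1+\delta}$ for a fixed $\delta>0$ and every $A$. Jones \cite{Jones} built three strong expanders from the cross ratio. To analyse them he represented projective transformations as points of three-dimensional space, and applied the Szemer\'edi-Trotter theorem and a point-plane incidence theorem of Edelsbrunner, Guibas and Sharir.

Simpler routes are known. Roche-Newton \cite{RN} deduced the three-variable result from the fact that $A\times A$ has $O(|A|^4\log|A|)$ collinear triples. This fact, which goes back to Elekes and Ruzsa \cite{ER}, is proved there by applying Szemer\'edi-Trotter at each dyadic scale. All three results also follow by dyadic summation from the earlier bounds of Solymosi and Tardos \cite{SoTa} on rich affine and M\"obius transformations, which hold over $\mathbb{C}$ as well.

The incidence theorems have themselves become easier. Szemer\'edi-Trotter now has short algebraic proofs \cite{Lewko,Two}, and for real Cartesian products there is a particularly simple argument, presented by Solymosi and de Zeeuw in \cite[Section 2]{SZ}. One cuts the plane into rectangles, counts two kinds of incidence separately, and optimises the number of cuts. To reach Jones's results one then extracts a bound for the number of curves with at least $k$ points, and sums over dyadic $k$.

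The proof below replaces all of those steps by one use of H\"older's inequality. For collinear triples it runs as follows. Let $|A|=n$, and measure the gap between two points of $A\times A$ by the number of steps from one to the other in this $n\times n$ grid. If a line carries $k+1$ of the points, then its successive gaps $d_1,\ldots,d_k$ add up to at most $2n$, and so
$$k^3\leq (2n)^2\sum_{i=1}^k d_i^{-2}.$$
Now sum over the lines. No pair of points occurs twice, and $O(n^2d)$ pairs have gap $d$. The total is therefore $O\left(n^4\sum_{d\leq 2n}1/d\right)=O(n^4\log n)$.

The underlying principle, that a rich curve in a Cartesian product must contain many nearby points, is not new. It is used by Solymosi \cite{Sol}, in \cite{SoTa,SZ}, and in the `lucky pairs' of Bradshaw, Hanson and Rudnev \cite{BHR}. Counting consecutive points along a curve is familiar from Sz\'ekely \cite{Sz}. What we add is the weighting by a negative power of the gap, which handles curves of every richness at once.

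\subsection{Statement of results}

We keep the conventions of \cite{Jones}. The \textbf{cross ratio} of four distinct reals is
$$X(a,b,c,d)=\frac{(a-b)(c-d)}{(b-c)(a-d)},$$
and the three functions are
\begin{align*}
f(a,b,c)&=X(0,a,b,c),\\
g(a,b,c,d)&=X(a,b,c,d),\\
h(a,b,c,d,e)&=\left(X(a,b,c,d),X(a,b,c,e)\right).
\end{align*}
We prove Jones's three theorems for every finite $A\subseteq\mathbb{R}$ with $|A|\geq5$.

\begin{theorem}\label{thm:f}
$|f(A)|\gg \frac{|A|^2}{\log|A|}$.
\end{theorem}

\begin{theorem}\label{thm:g}
$|g(A)|\gg |A|^2$.
\end{theorem}

\begin{theorem}\label{thm:h}
$|h(A)|\gg \frac{|A|^4}{\log|A|}$.
\end{theorem}

The exponents in Theorems \ref{thm:f} and \ref{thm:h} cannot be raised. For $A=\{1,\frac12,\ldots,\frac1n\}$, identity (\ref{eq:invert}) below gives $|f(A)|\leq(2n)^2$. For $A=\{1,\ldots,n\}$, translation invariance gives $|h(A)|\leq(2n)^4$. The exponent in Theorem \ref{thm:g} has been raised to $2+2/11$ by Rudnev \cite{Rudnev}, a result which we do not reprove.

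Section \ref{sec:background} shows that equal cross ratios give points on a common increasing curve; it is not needed for Theorem \ref{thm:f}. Section \ref{sec:gaps} carries out the double count, and Section \ref{sec:proofs} deduces the theorems.

\section{Background on cross ratios and arcs}\label{sec:background}

The \textbf{fractional linear maps} $x\mapsto(px+q)/(rx+t)$, with real coefficients and $pt\neq qr$, form a group of bijections of $\mathbb{R}\cup\{\infty\}$. We work with the increasing pieces of their graphs.

\begin{definition}
An \textbf{arc} is either a line of positive slope, or one of the two branches $x<u$ and $x>u$ of a hyperbola $y=v+\frac{w}{u-x}$ with $w>0$.
\end{definition}

\begin{lemma}[Arcs lemma]
Arcs have the following properties.
\begin{enumerate}
\item Two distinct arcs have at most two common points.
\item Let $m\geq4$, and let $a_1<\cdots<a_m$ and $b_1<\cdots<b_m$ satisfy
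$$X(a_1,a_2,a_3,a_i)=X(b_1,b_2,b_3,b_i)\qquad(4\leq i\leq m).$$
Then the points $(a_1,b_1),\ldots,(a_m,b_m)$ lie on a common arc.
\end{enumerate}
\end{lemma}

\begin{proof}
The two branches of one hyperbola are disjoint. Any other two arcs lie on the graphs of different fractional linear maps. Equating these maps and clearing denominators gives a nontrivial equation in $x$ of degree at most two, which proves the first part.

For the second part, consider the fractional linear maps $\alpha(x)=X(a_1,a_2,a_3,x)$ and $\beta(x)=X(b_1,b_2,b_3,x)$. They send $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ respectively to $(\infty,-1,0)$. Hence $\tau=\beta^{-1}\circ\alpha$ satisfies $\tau(a_i)=b_i$ for all $1\leq i\leq m$. If $\tau$ is affine then its slope is positive and we are done.

Otherwise $\tau(x)=v+w/(u-x)$ with $w\neq0$, and no $a_i$ equals $u$. Two of the $a_i$ lie on the same side of $u$, and $\tau$ preserves their order, so $w>0$. Now $a_i<u<a_j$ would imply $b_i>v>b_j$, which is false. So all the points lie on one branch.
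\end{proof}

\section{Curves, chains and gaps}\label{sec:gaps}

The following `gaps lemma' is our only combinatorial estimate. By an \textbf{increasing curve} we mean the graph of a strictly increasing function on a subset of $\mathbb{R}$. Every arc is an increasing curve.

\begin{lemma}[Gaps lemma]
Let $2\leq s\leq m$ be integers, and let $\Gamma$ be a family of increasing curves, no two of which have $s$ common points. If $A$ is a set of $n$ reals, then the number of $m$-element subsets of $A\times A$ that lie on a curve of $\Gamma$ is at most
$$(2s-2)^{m-1}\,n^{m+1}\sum_{d=1}^{2n}d^{\,2s-m-2}.$$
\end{lemma}

\begin{proof}
Label the elements of $A$ by $1,\ldots,n$ in increasing order, and use these labels as coordinates on $A\times A$. A \textbf{chain} is a sequence of $s$ points of $A\times A$ that increases strictly in both coordinates. If it runs from $(i,j)$ to $(i',j')$, its \textbf{gap} is $(i'-i)+(j'-j)$, an integer between $1$ and $2n$. A chain of gap $d$ is determined by its first point and by $2s-2$ positive increments with sum $d$. So there are at most $n^2d^{\,2s-3}$ such chains.

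Take a curve of $\Gamma$ with at least $m$ points of $A\times A$, and list these points from left to right as $p_1,\ldots,p_{k+s-1}$. For $1\leq i\leq k$, let $d_i$ be the gap of the chain $p_i,\ldots,p_{i+s-1}$. Each step from $p_j$ to $p_{j+1}$ occurs in at most $s-1$ of these chains, and the sum of the two coordinates rises by at most $2n$ along the whole curve. Hence $\sum_i d_i\leq(2s-2)n$. By H\"older's inequality, the number of $m$-element subsets on this curve is
$$\binom{k+s-1}{m}\leq k^m\leq\left(\sum_{i=1}^k d_i\right)^{m-1}\sum_{i=1}^k d_i^{\,1-m}\leq\big((2s-2)n\big)^{m-1}\sum_{i=1}^k d_i^{\,1-m}.$$
Here the first step holds because $s\leq m$ and $\binom{k+m-1}{m}=\prod_{j=1}^m\frac{k+j-1}{j}\leq k^m$.

Now sum over the curves. Each chain lies on at most one of them, so the total is at most
$$\big((2s-2)n\big)^{m-1}\sum_{d=1}^{2n}n^2d^{\,2s-3}\,d^{\,1-m},$$
which is the stated bound.
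\end{proof}

\section{Proving Theorems \ref{thm:f}, \ref{thm:g} and \ref{thm:h}}\label{sec:proofs}

Let $F$ be a function on the increasing $m$-tuples from a set $B$ of $n\geq m$ reals. Let $E$ be the number of ordered pairs of such tuples on which $F$ takes the same value. Since $E$ is the sum of the squares of the sizes of the fibres of $F$, Cauchy-Schwarz shows that the number of values of $F$ is at least
\begin{equation}\label{eq:cs}
\frac{1}{E}\binom{n}{m}^2.
\end{equation}
A pair of tuples $a_1<\cdots<a_m$ and $b_1<\cdots<b_m$ can be recovered from its \textbf{point set} $\{(a_1,b_1),\ldots,(a_m,b_m)\}\subseteq B\times B$. In each proof we bound $E$ by counting these point sets.

\subsection{Proof of Theorem \ref{thm:f}}

Let $B=\{1/a:a\in A,\ a\neq0\}$ and $n=|B|\geq|A|-1$. For $x<y<z$ in $B$, put
\begin{equation}\label{eq:invert}
F(x,y,z)=f\left(\frac1x,\frac1y,\frac1z\right)=\frac{z-y}{y-x}.
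\end{equation}
If $F(a_1,a_2,a_3)=F(b_1,b_2,b_3)$ then
$$\frac{b_3-b_2}{a_3-a_2}=\frac{b_2-b_1}{a_2-a_1}>0,$$
so the point set lies on a line of positive slope. The gaps lemma for these lines, with $s=2$ and $m=3$, gives
$$E\leq4n^4\sum_{d=1}^{2n}\frac1d\ll n^4\log n.$$
By (\ref{eq:cs}), $|f(A)|\gg n^2/\log n\gg|A|^2/\log|A|$. \qed

\subsection{Proof of Theorem \ref{thm:g}}

Take $B=A$ and $F=g$. By the arcs lemma, each pair counted by $E$ has its point set on an arc, and the family of all arcs satisfies the hypothesis of the gaps lemma with $s=3$. With $m=4$ we obtain
$$E\leq4^3n^5\sum_{d=1}^{2n}1=128n^6.$$
By (\ref{eq:cs}), $|g(A)|\gg n^2$. \qed

\subsection{Proof of Theorem \ref{thm:h}}

Take $B=A$ and $F=h$. The arcs lemma again puts each point set on an arc, and the gaps lemma with $s=3$ and $m=5$ gives
$$E\leq4^4n^6\sum_{d=1}^{2n}\frac1d\ll n^6\log n.$$
By (\ref{eq:cs}), $|h(A)|\gg n^4/\log n$. \qed

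\end{document}
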